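# Bounded Calabi–Yau geometries on hybrid Landau–Ginzburg models of arbitrary multidegree and their Frobenius manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Yoo showed that the $L^2$-Hodge theory of Li and Wen applies to the hybrid Landau–Ginzburg model of a smooth Calabi–Yau complete intersection $V$ whose degrees satisfy $\max d_j\le2\min d_j$. We remove this condition, and allow $V$ to be cut out by any ample vector bundle. We show that the metric can be taken Ricci-flat throughout the Park–Yoo range, and for a general complete intersection of any degrees $d_j\ge2$. Finally, we prove that the resulting Frobenius manifold is the Barannikov–Kontsevich Frobenius manifold of $V$.

## 1. Introduction

The Frobenius manifolds of Dubrovin [Du] have two classical sources in the B-model: K. Saito's primitive forms for isolated singularities [Sa], and the Barannikov–Kontsevich construction for compact Calabi–Yau manifolds [BK]. Li and Wen [LW] use $L^2$-Hodge theory to treat holomorphic functions with compact critical set. They need a Kähler metric for which

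1. the manifold is a bounded Calabi–Yau geometry, and
2. the function is strongly elliptic.

We call such a metric *admissible* (Definition 2.1).

Park and Yoo [PY] constructed an admissible metric on the hybrid model [CN] of a smooth Calabi–Yau complete intersection in $\mathbb P^{n-1}$, assuming $\max d_j\le2\min d_j$. They asked whether this assumption can be removed, whether the bounded geometry can be Ricci-flat, and whether the cohomology ring is that of Barannikov–Kontsevich. They had settled the last question for hypersurfaces.

We work in the following setting. Let $(M,\omega_M)$ be a compact connected Kähler manifold of dimension $k$. Let $E$ be a holomorphic vector bundle of rank $1\le r<k$ with $\det E\cong K_M^{-1}$, and let $\sigma$ be a transverse section with zero set $V\ne\emptyset$. The hybrid model is
$$\pi:X=\operatorname{Tot}(E^\vee)\to M,\qquad W(p)=\langle p,\sigma\rangle .$$
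The case of [PY] is $M=\mathbb P^{n-1}$, $E=\bigoplus\mathcal O(d_j)$, $\sigma=(W_1,\dots,W_r)$.

**Theorem 1.1.** *If $E$ is ample, then $\pi^*[\omega_M]$ contains an asymptotically conical admissible metric. In particular, this holds for every smooth Calabi–Yau complete intersection in $\mathbb P^{n-1}$. Conversely, if $X$ has an admissible metric, then $E$ is nef.*

**Theorem 1.2.** *The class $\pi^*[\omega_M]$ contains a Ricci-flat admissible metric in each of the following cases.*

*(a) $M=\mathbb P^{n-1}$, $E=\bigoplus\mathcal O(d_j)$ and $\max d_j\le2\min d_j$.*

*(b) $M$ is a product of projective spaces, $E$ is a sum of $r\ge2$ nef line bundles, $k\ge2r$, and the hypersurfaces $\{W_j=0\}$ are smooth and cross normally.*

If all $d_j\ge2$ and (a) fails, then $r\geq 2$ and $n-1\ge2r$. So Theorem 1.2 covers the general complete intersection of every multidegree without linear equations. We do not know whether the last two hypotheses of (b) can be dropped.

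**Theorem 1.3.** *The dGBV algebras $(PV(X),\bar\partial_W,\partial)$ and $(PV(V),\bar\partial,\partial)$ are quasi-isomorphic. For the metrics of Theorems 1.1 and 1.2, the induced isomorphism on cohomology identifies the Li–Wen Frobenius manifold of $(X,W)$ with the Barannikov–Kontsevich Frobenius manifold of $V$, for a suitable volume form on $V$.*

For Theorem 1.1 we choose a cone on which $W$ is homogeneous. Theorem 1.2(a) uses the conical metrics of [FOW, CH], whose existence on these bundles is noted in [Ci]. Those metrics can fail to be admissible when the degrees are unbalanced (Remark 3.2). For (b) we therefore use metrics of Taub–NUT type, in which a torus of rank $r-1$ has orbits of bounded size. Metrics of this type were constructed on affine spaces by Y. Li [Li] and Ma [Ma], and, with one bounded circle, on certain sums of line bundles by Cifarelli [Ci]. What we need is bounded geometry and control of $W$, so we give a construction with these estimates. Theorem 1.3 is a counterpart of the categorical equivalence of Isik and Shipman [Is, Sh].

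**Structure of the paper.** Section 2 recalls the hybrid model and Li–Wen's theory. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.3. The Appendix constructs a model metric used in Section 3.

## 2. Hybrid Landau–Ginzburg models and Li–Wen's theory

### 2.1. The hybrid model

Put $N=k+r$. The isomorphism $\det E\cong K_M^{-1}$ gives a holomorphic volume form $\Omega$ on $X$. Near a point of $V$ there are coordinates $(y,s)$ on $M$ and linear fibre coordinates $p$ with
$$W=\sum_{j=1}^r p_js_j,\qquad \Omega=dy\wedge ds\wedge dp. \tag{2.1}$$
The forms $dy$ define a volume form $\Omega_V$ on $V$. The critical set of $W$ is $V$, inside the zero section.

*Weight* refers to rotation of the fibres. Thus $W$, $\partial_{p_j}$ and $\Omega$ have weights $1$, $-1$ and $r$. We fix a Hermitian norm $|p|$ on $E^\vee$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such factors.

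### 2.2. $L^2$-Hodge theory and Frobenius manifolds

**Definition 2.1.** A complete Kähler metric on $X$ is a *bounded Calabi–Yau geometry* if its injectivity radius is positive and the curvature, $\Omega$ and $\Omega^{-1}$ are bounded with all covariant derivatives. It is *admissible* if moreover $W$ is *strongly elliptic*: for all $\varepsilon>0$ and $j\ge2$,
$$\varepsilon|\nabla W|^j-|\nabla^jW|\to+\infty\quad\text{at infinity.}$$

We identify $PV(X)=\mathcal A^{0,\bullet}(X,\wedge^\bullet T_X)$ with differential forms by contraction with $\Omega$. Then $dW\wedge$ becomes a derivation $\delta_W$. Put
$$\bar\partial_W=\bar\partial+\delta_W,\qquad \partial_W=\partial+d\overline W\wedge,\qquad Q=\bar\partial_W+\hbar\partial .$$
Let $PV_c$ be the compactly supported elements. Let $PV_{W,\infty}$ consist of those $\alpha$ with $|\nabla W|^i\nabla^j\alpha\in L^2$ for all $i,j$.

**Theorem 2.2** ([LW, Theorem 1.1, Section 2, Lemma 3.7]). *For an admissible metric:*

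1. *The inclusions $PV_c\subset PV_{W,\infty}\subset PV(X)$ are quasi-isomorphisms for $\bar\partial_W$.*
2. *We have $[\bar\partial_W,\bar\partial_W^*]=[\partial_W,\partial_W^*]$, and this Laplacian gives a Hodge decomposition of $PV_{W,\infty}$.*
3. *The $\hbar$-adic spectral sequence of $Q$ degenerates, and $\operatorname{Tr}\alpha=\int_X(\alpha\lrcorner\Omega)\wedge\Omega$ gives a nondegenerate pairing on cohomology.*

We recall the construction of the formal Frobenius manifold [Ba, LW]. Let $A$ be a dGBV algebra with finite-dimensional cohomology $H$. A *splitting* is an even linear section $S:H\to H(A[[\hbar]],Q)$ of reduction modulo $\hbar$. Assume $S(1)=1$, and let $e_a$ be a basis of $H$ with dual coordinates $x^a$. There is an even $\gamma\in A[[\hbar]][[x]]$, vanishing at $x=0$, such that $\hbar e^{\gamma/\hbar}$ is $Q$-closed with class
$$J\in\hbar+\sum x^aS(e_a)+\hbar^{-1}S(H)[\hbar^{-1}][[x]]. \tag{2.2}$$
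The class $J$ does not depend on $\gamma$. The $x^a$ are the flat coordinates, the product is defined by $\hbar\partial_a\partial_bJ=\sum c_{ab}^c\partial_cJ$, and the metric is the constant form $\operatorname{Tr}(e_ae_b)$.

The Barannikov–Kontsevich manifold is obtained from $PV(V)$ by taking harmonic representatives. By the Li–Wen manifold we mean the one obtained from the *harmonic splitting*. This sends a harmonic $\alpha$ to the unique $Q$-closed series $\alpha+\sum_{j\ge1}\hbar^j\alpha_j$ with all $\alpha_j\in\operatorname{im}\bar\partial_W^*$. The proof in Section 4 shows in particular that it satisfies $S(1)=1$.

## 3. Bounded Calabi–Yau geometry and strong ellipticity

### 3.1. Uniform charts

A metric has *uniform charts* if every point is the centre of a holomorphic coordinate ball of fixed radius on which the metric is uniformly equivalent to the Euclidean one. The charts are *regular* if each derivative of the metric is also uniformly bounded. For a Ricci-flat Kähler metric this is automatic after halving the radius [SW].

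Regular uniform charts imply completeness and bounded geometry. If also $|\Omega|\asymp1$, the Cauchy estimates show that the metric is a bounded Calabi–Yau geometry. They also give
$$|\nabla^jW|(x)\le C_j\sup_{\text{chart at }x}|W|. \tag{3.1}$$

### 3.2. Asymptotically conical metrics

**Lemma 3.1.** *Let $E=\bigoplus E_i$, and let $D_R$ multiply $E_i^\vee$ by $R^{b_i}$, where $b_i>1$ and $\sum b_i\operatorname{rk}E_i=N$. Let $\omega$ be a Kähler form such that $R^{-2}D_R^*\omega$ converges in $C^\infty_{\rm loc}(X\setminus M)$ to a Kähler form as $R\to\infty$. If $b_{\max}<2b_{\min}$, then $\omega$ is admissible.*

*Proof.* Scaling gives regular uniform charts. Since $D_R^*\Omega=R^N\Omega$, it also gives $|\Omega|\asymp1$. On $\{|p|=1\}$, in a fixed metric,
$$|d(D_R^*W)|\asymp\sum R^{b_i}|\sigma_i|+\Big|\sum R^{b_i}\langle p_i,\nabla\sigma_i\rangle\Big|\ge cR^{b_{\min}}.$$
Here we use the second term near $V$, where $\nabla\sigma$ is onto, and the first term elsewhere. So on $D_R\{|p|=1\}$,
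$$|\nabla W|\ge cR^{b_{\min}-1},\qquad |\nabla^jW|\le C_jR^{b_{\max}-j}.$$
For $j\ge2$ we have $j(b_{\min}-1)>\max(0,b_{\max}-j)$. ∎

*Proof of Theorem 1.1.* Ampleness gives a negatively curved metric on $\mathcal O(-1)$ over the bundle of lines in $E^\vee$. The $(2r/N)$-th power of its norm is a strictly plurisubharmonic function $h$ on $X\setminus M$.

The form $\pi^*\omega_M+i\partial\bar\partial|p|^2$ is positive on some set $\{h\le c\}$. Let $\chi$ have compact support and equal $1$ near this set. Let $f$ be smooth, convex, constant near $0$, and of slope $1$ on $[c,\infty)$. For small $\varepsilon>0$,
$$\omega=\pi^*\omega_M+i\partial\bar\partial\big(\varepsilon\chi|p|^2+f(h)\big)$$
is Kähler. At infinity it is the cone metric $i\partial\bar\partial h$ plus the scale-invariant form $\pi^*\omega_M$. Lemma 3.1 applies with one summand and $b=N/r$.

Conversely, let $\omega$ have bounded geometry. A line through the origin of a fibre is a properly embedded minimal surface, so it has infinite area. Averaging $\omega$ over rotations does not change the areas of centred discs in these lines. Those areas are, up to a constant factor, the moment map of the averaged form, which is therefore proper. Each positive level reduces to a Kähler metric on the bundle of lines. By the Duistermaat–Heckman theorem its class is affine in the level, with slope a positive multiple of $c_1(\mathcal O(1))$. Letting the level tend to infinity shows that $E$ is nef. ∎

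*Proof of Theorem 1.2(a).* The toric cone $X\setminus M$ has trivial canonical bundle. By [FOW] it has a Ricci-flat Kähler cone metric, whose Reeb field is the unique minimizer of the volume among those giving $\Omega$ weight $N$. Since $N\ge3$ and $\pi^*\omega_M$ decays quadratically, [CH, Theorem 2.4] gives a Ricci-flat metric in $\pi^*[\omega_M]$ asymptotic to this cone with all derivatives.

By uniqueness, the Reeb field is invariant under permutations of the coordinates of $\mathbb P^{n-1}$. So the cone dilations are $p_j\mapsto R^{b_j}p_j$, with $\sum b_j=N$. By [MSY] the volume is proportional to
$$\lim_{s\to0}s^N\sum_{\nu\in\mathbb N^r}h^0(\mathcal O(d\cdot\nu))e^{-s\,b\cdot\nu}=\frac1{b_1\cdots b_r}\sum_{|\alpha|=n-1}y^\alpha,\qquad y_j=\frac{d_j}{b_j}.$$
The Lagrange equations are $b_j=1+\langle\alpha_j\rangle$, where $\langle\cdot\rangle$ is the average with weights $y^\alpha$. Hence $b_j>1$. If $y_i\le y_j$, exchanging $\alpha_i$ and $\alpha_j$ shows that $b_i\le b_j$. So $b_i>b_j$ forces $y_i>y_j$, that is, $b_i/b_j<d_i/d_j\le2$. Now apply Lemma 3.1. ∎

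**Remark 3.2.** This Ricci-flat metric exists for all degrees, but it is not admissible when $r=2$ and $d_2\ge4d_1$. Indeed, $b_2<2b_1$ would give $y_1/y_2<1/2$, hence $b_1<2$ and $n+1=b_1+b_2<6$, which is false. So $b_2\ge2b_1$. At points over $V$ with $p_2=0$ we have $|\nabla W|\asymp R^{b_1-1}$ and $|\nabla^2W|\asymp R^{b_2-2}$, so strong ellipticity fails.

### 3.3. Strong ellipticity for metrics of Taub–NUT type

Assume the hypotheses of Theorem 1.2(b), with $M=\prod_a\mathbb P^{n_a}$. We may take $\omega_M=\sum\kappa_a\omega_a$, where $\kappa_a>0$ and $\omega_a=(n_a+1)i\partial\bar\partial\log(1+|z_a|^2)$. In fibre coordinates $w_j$, put
$$t_j=\log|p_j|^2=\log|w_j|^2+\sum_a(n_a+1)c_{aj}\log(1+|z_a|^2),\qquad T=\sum t_j .$$
Nefness gives $c_{aj}\ge0$, and the Calabi–Yau condition gives $\sum_jc_{aj}=1$.

Let $v=(1,\dots,1)\in\mathbb R^r$. A subscript $v$ denotes the derivative along $v$, and $\xi^\perp$ is the projection of $\xi$ to $v^\perp$. On the positive orthant define
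$$\lambda=\min_j\ell_j,\quad \tau_a=\kappa_a+\sum_jc_{aj}\ell_j,\quad \rho=\prod_a\tau_a^{n_a},\quad \Psi=\log\frac{r\lambda\rho}{k+1},\quad H_\ell(\xi)=|\xi^\perp|^2+\sum_j\frac{\xi_j^2}{\ell_j}.$$
Then $\tau_a\ge\lambda$, $(\tau_a)_v=1$, $H(\xi)\ge c|\xi|^2/(1+\lambda)$, and $\det H\asymp(1+\lambda)^{-1}\prod(1+1/\ell_j)$.

An *invariant metric* is a Kähler form $\omega=\pi^*\omega_M+i\partial\bar\partial\varphi$, where $\varphi\in C^\infty(X)$ depends only on $t$. Put $\ell=\nabla_t\varphi$ and $G=D_t^2\varphi$. These are smooth on $X$, and $\ell_j/|p_j|^2$ and $G_{jj}/\ell_j$ are smooth and positive. If $\ell$ is proper on $X$, then $t\mapsto\ell$ is a diffeomorphism onto the open orthant. The Legendre transform $u$ of $\varphi$ then satisfies $\nabla u=t$ and $D^2u=G^{-1}$. We have
$$\omega=\sum_a\tau_a\omega_a+\sum_{j,l}G_{jl}\,i\partial t_j\wedge\bar\partial t_l,\qquad |\Omega|^{-2}={\rm const}\cdot\rho\,e^{-T}\det G. \tag{3.2}$$
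In particular $\langle\partial t_j,\partial\ell_l\rangle=\delta_{jl}$ and $\langle\partial\ell_j,\partial\ell_l\rangle=G_{jl}$.

Write $\rho\det G=e^{T+f}$ and $\Delta=\operatorname{tr}_\omega i\partial\bar\partial$, and let a colon denote the trace pairing of matrices. Then
$$\Delta t_j=\frac{\partial\log\rho}{\partial\ell_j},\qquad \Delta\psi(\ell)=G:D^2\psi+\psi_v+\nabla\psi\cdot\nabla_tf,\qquad \Delta\log G(e,e)\ge\frac{D_t^2f(e,e)}{G(e,e)}. \tag{3.3}$$
The second formula comes from differentiating the logarithm of the equation once. The third comes from differentiating twice, using concavity of $\log\rho$ and Cauchy–Schwarz.

We shall use the following charts. By symmetry let $x$ lie over $z=0$, and mark values at $x$ with a star. Suppose $\lambda^*\ge1$ and $D^2u\asymp H$ on the ellipsoid $H^*(\ell-\ell^*)\le1/4$. On this ellipsoid $|\ell_j-\ell_j^*|\le\ell_j^*/2$. Since $1/2\le(H^*)^{-1}\le C\tau_a^*$, formula (3.2) shows that
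$$\sqrt{\tau_a^*}\,z_a,\qquad (H^*)^{-1/2}\big(\log(w_j/w_j^*)\big)_j \tag{3.4}$$
form a uniform chart at $x$.

**Proposition 3.3.** *There are an invariant metric with proper $\ell$, constant $|\Omega|$ and uniform charts, and a constant $L$, such that $t^\circ=\nabla u(\ell+Lv)$ has uniformly bounded oscillation on the charts and:*

1. *$G_{jj}\le C\ell_j$;*
2. *$t_j\le t_j^\circ+C$ everywhere, and $t_j\ge t_j^\circ-C$ where $\ell_j\ge2$;*
3. *$\sum t_j^\circ\ge(k+1)\log(1+\lambda)-C$;*
4. *$|t^\circ-\ell^\perp|\le|\ell|/(4r)$ for large $|\ell|$.*

*Proof of Theorem 1.2(b).* This metric is Ricci-flat, so it is a bounded Calabi–Yau geometry by Section 3.1.

Let $|\ell|$ be large and put $\mu=\max t_j^\circ$. The mean of the $\ell_j$ is at least $|\ell|/r$. So by (4), $\ell_j\le|\ell|/(4r)$ implies $t_j^\circ\le-|\ell|/(2r)$. If there is such a $j$, then (3) gives $\mu\ge c|\ell|$. Otherwise $\lambda\asymp|\ell|$, and (3) gives $\mu\ge\frac{k+1}r\log|\ell|-C$. In both cases $\mu$ is attained at an index with $\ell_j\ge2$. By (2) and (3.1),
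$$|p|^2\asymp e^\mu\ge c|\ell|^{(k+1)/r},\qquad |\nabla^jW|\le C_j|p|. \tag{3.5}$$

The fields $w_j\partial_{w_j}$ and the horizontal lifts of unit vectors on $M$ have length $O(|\ell|^{1/2})$. Hence
$$C|\ell|^{1/2}|\nabla W|\ge\sum|p_jW_j|+\Big|\sum p_j\nabla W_j\Big|.$$
By the normal crossing hypothesis the right side does not vanish for $p\ne0$, so it is at least $c|p|$. Thus $|\nabla W|\ge c|p|^{1-r/(k+1)}$. The exponent exceeds $1/2$ because $k\ge2r$. With (3.5), this proves strong ellipticity. ∎

### 3.4. Proof of Proposition 3.3

The following lemma is proved in the Appendix.

**Lemma 3.4.** *(1) There is a smooth function $0<m\le\lambda$ on the orthant, nondecreasing in each variable, such that as $\lambda\to\infty$,*
$$m=\lambda+O(\lambda^{1/2}),\quad m_v=1+O(\lambda^{-1/2}),\quad D^2m=O(\lambda^{-1/2}),\quad m_{vv}=O(\lambda^{-3/2}).$$
*(2) For $0<\delta<1/2$ there is an invariant metric $\omega_0$, with proper $\ell^0$ and regular uniform charts, such that*
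$$D^2u_0\asymp H,\qquad D^2u_0(\xi)\ge(1-\delta)|\xi^\perp|^2,\qquad (u_0)_v=\Psi+o(1)\ \text{ as }\lambda\to\infty .$$
*The function $F=T-\log(\rho(\ell^0)\det G^0)$ is bounded, and $F\le\delta$.*

Fix $\delta$, small in terms of $r$, and let $0<\varepsilon\le1$. All covariant derivatives of $F$ are bounded by Section 3.1. The theorem of Cheng and Yau [CY2, Theorem 4.4] therefore gives a unique $\phi$, bounded with all derivatives, such that $\omega=\omega_0+i\partial\bar\partial\phi$ is equivalent to $\omega_0$ and $\omega^N=e^{F+\varepsilon\phi}\omega_0^N$. By uniqueness $\omega$ is invariant.

We use the Omori–Yau maximum principle: a smooth function $Z$ that is bounded above has a maximizing sequence along which $|\partial Z|\to0$ and $\limsup\Delta Z\le0$. Applied to $\pm\phi$, it gives
$$\rho(\ell)\det G=e^{T+\varepsilon\phi},\qquad -\delta\le\varepsilon\phi\le C. \tag{3.6}$$
Thus (3.3) holds with $f=\varepsilon\phi$, and $\nabla_t\phi=\ell-\ell^0$. For fixed $\varepsilon$ we have $G\asymp G^0$. Integrating $G_{jj}$ in $t_j$ gives $\ell_j\asymp\ell_j^0$, so $\ell$ is proper. From now on, constants are independent of $\varepsilon$ unless stated otherwise.

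The first estimate is in the spirit of Caffarelli's contraction theorem [Ca].

**Lemma 3.5.** *We have $D^2u(\xi)\ge(1-\delta)|\xi^\perp|^2$ and $G_{jj}\le C\ell_j$. Moreover,*
$$D^2u\ge cH,\quad e^T\le C(1+\lambda)\rho,\quad |(\ell-\ell^0)^\perp|\le C\varepsilon^{-1/2},\quad \ell_j-\ell_j^0\ge-C(\lambda+\varepsilon^{-1/2}).$$

*Proof.* Let $e\perp v$ be a unit vector. By (3.3), $\Delta\log G(e,e)\ge\varepsilon(1-G^0(e,e)/G(e,e))$. The maximum principle gives $G(e,e)\le\sup G^0(e,e)\le(1-\delta)^{-1}$. This is equivalent to the first claim.

For $y=G_{jj}/\ell_j$ and $y^0=G^0_{jj}/\ell_j^0$, (3.3) gives
$$\Delta\log y\ge\frac{y-1}{\ell_j}+\varepsilon\frac{\ell_j^0}{\ell_j}\Big(1-\frac{y^0}y\Big).$$
So $y\le\max(1,\sup y^0)$. These two bounds give $D^2u\ge cH$, and then (3.6) bounds $e^T$.

Along lines in direction $e$ we have $|\phi|\le C/\varepsilon$ and $|\phi''|\le C$. Hence $|\phi'|\le C\varepsilon^{-1/2}$, which bounds $(\ell-\ell^0)^\perp$.

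Finally, suppose $\ell_j^0\ge\ell_j+A$ for all $j$, with $A$ large. Lemma 3.4 gives $e^T\ge cA\rho(\ell)$, so $A\le C(1+\lambda)$. Thus the last inequality holds for one index, and hence for all. ∎

**Lemma 3.6.** *As $\lambda\to\infty$ we have $T\ge\Psi(\ell)-o(1)$, uniformly in $\varepsilon$.*

*Proof.* Fix $\eta>0$. Constants in this proof may depend on $\eta$, but not on the large parameter $A$. On $\{m>A\}$ put
$$\psi=\log\frac{r\rho}{k+1}+\beta(m),\qquad \beta(m)=2\log(\sqrt m-\sqrt A),\qquad Z=\psi(\ell)-T.$$
It suffices to show $Z\le\eta$. For fixed $\varepsilon$, $Z$ is bounded above and tends uniformly to $-\infty$ as $m\to A$.

Define $\theta$ by $(k+1)\log(1-\theta)=-\eta/2$. Where $Z>\eta$, some index satisfies $\ell_j-\ell_j^0>\theta\lambda$. Otherwise Lemma 3.4 would give $T\ge\Psi(\ell^0)-\eta/2\ge\Psi(\ell)-\eta\ge\psi-\eta$. By Lemma 3.5, every index $i$ then satisfies
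$$\varepsilon(\ell_i-\ell_i^0)\ge\varepsilon\theta\lambda-C\sqrt\varepsilon\ge-C/\lambda. \tag{3.7}$$
Also $\lambda$ is bounded on $\{Z>\eta\}$ for fixed $\varepsilon$, because $|\nabla_t\phi|\le C_\varepsilon\sqrt{1+\lambda}$.

Suppose $\sup Z>\eta$, and take an Omori–Yau sequence. Along it $G$, $\nabla\psi$, $D^2\psi$ and $1/\psi_v$ are bounded, and $G\nabla\psi\to v$. Put
$$G'=G-\frac{G\nabla\psi\otimes G\nabla\psi}{G(\nabla\psi,\nabla\psi)}=G-\frac{v\otimes v}{\psi_v}+o(1).$$
Then $0\le G'\le G$ and $G'\nabla\psi=0$. The entries of $\nabla\psi$ are nonnegative, so projection to $v^\perp$ along $\nabla\psi$ has bounded norm. Hence $G'\le C$.

Let $y=\sqrt{A/m}$. Then
$$\beta'-1/m=y\beta',\qquad \beta''=-(1-y/2)\beta'^2 .$$
Since $\beta'G'\nabla m=-G'\nabla\log\rho$, we get $G':D^2\psi=O(\beta'm^{-1/2})$. By (3.7), $\varepsilon\nabla\psi\cdot(\ell-\ell^0)\ge-C\beta'/m$.

Write $\psi_v=P+P'$, with $P=(\log\rho)_v$ and $P'=\beta'm_v$. Since $P_v\ge-P/m$,
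$$\frac{\psi_{vv}}{\psi_v}+P'\ge\frac{P(P'-1/m)+P'(P'+P'_v/P')}{P+P'}\ge\frac{y\beta'}2-C\beta'm^{-1/2}.$$
Substituting in (3.3),
$$\Delta Z\ge\beta'm^{-1/2}\big(\tfrac12\sqrt A-C\big)+o(1).$$
For large $A$ this contradicts $\limsup\Delta Z\le0$. ∎

Fix $\Lambda\ge1$ such that $T\ge\Psi-1$ on $\{\lambda\ge\Lambda\}$. There (3.6) gives $\det D^2u\le C\det H$. With Lemma 3.5,
$$D^2u\asymp H\quad\text{and}\quad T=\Psi+O(1)\qquad\text{on }\{\lambda\ge\Lambda\}. \tag{3.8}$$
In particular, for $L\ge\Lambda$ the function $t^\circ$ is uniformly Lipschitz in $\ell$.

**Lemma 3.7.** *For a fixed large $L$ and all small $\varepsilon$, Proposition 3.3(2) holds, and $\omega$ has uniform charts on which $t^\circ$ has bounded oscillation.*

*Proof.* At points with $\lambda\ge2\Lambda$, use (3.8) and (3.4). Now let $x$ have $\lambda^*\le2\Lambda$. Put
$$\chi=1+\ell_j-\ell_j^*-\frac{|(\ell-\ell^*)^\perp|^2}{16r},\qquad \mathcal D=\{\chi>0,\ \ell_j<\ell_j^*+L\}\Subset X.$$
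On the part of $\partial\mathcal D$ where $\ell_j=\ell_j^*+L$, we have $|\ell-\ell^*-Lv|\le C\sqrt L$. Fix $L$ so that this ball lies in $\{\lambda\ge\Lambda\}$. Then $t=t^\circ(x)+O(1)$ there.

By (3.3) and Lemma 3.5, $\Delta\chi\ge1/2$ on $\mathcal D$ for small $\varepsilon$. Consider $Z=K\log\chi\pm t_j$. For the minus sign assume $\ell_j^*\ge2$, so that $p_j\neq0$ on $\overline{\mathcal D}$. At an interior maximum,
$$K|\partial\chi|^2/\chi=\mp\langle\partial t_j,\partial\chi\rangle\le C,\qquad\text{so}\qquad \Delta Z\ge(K/2-C)/\chi-C.$$
This is positive for large $K$, which is impossible. So the maximum is attained where $\ell_j=\ell_j^*+L$. Since $\chi(x)=1$, this proves (2).

Take $x$ over $z=0$ and consider the coordinates
$$\zeta=\big(\sqrt{\tau_a^*}\,z_a,\ e^{-t_j^\circ(x)/2}w_j\big).$$
On a geodesic ball of small fixed radius, $|\ell-\ell^*|\le1$ because $G\le C(1+\lambda)$. So $\zeta$ is bounded there by (3.2) and (2). Since $\operatorname{Ric}\omega=\varepsilon(\omega_0-\omega)\ge-\omega$, the gradient estimate for bounded harmonic functions [CY1] bounds $d\zeta$ on the half ball. On the other hand $|\det d\zeta|\asymp|\Omega|\asymp1$, because $\exp\sum t_j^\circ(x)\asymp\rho^*$. So $\omega$ is uniformly equivalent to the Euclidean metric in $\zeta$ on the half ball, which therefore contains a coordinate ball of fixed radius. ∎

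**Passage to the limit.** Translation of $t$ by an element of $v^\perp$ is an automorphism of $(X,\Omega)$. Use it to arrange $\nabla u(Lv)\in\mathbb Rv$. By (3.8) this vector is bounded, so $|t^\circ|\le C(1+|\ell|)$. By Lemma 3.7, $\ell$ is uniformly proper.

The charts along the zero section cover a fixed set $\{|p|\le c\}$, on which $\ell$ is bounded. Since
$$\frac d{ds}\sum_j\ell_j(t+sv)=G(v,v)\le C\sum_j\ell_j,$$
$\ell$ is uniformly bounded on every compact set. So on compact sets the metrics are uniformly equivalent to a fixed one.

Normalize $\varphi=0$ on $M$. As $\varepsilon\to0$, a subsequence of the potentials converges in $C^1_{\rm loc}$. By Lemma 3.5, $\nabla_t(\varepsilon\phi)\to0$ locally uniformly. So we may assume that $\varepsilon\phi$ converges boundedly almost everywhere to a constant $c_0\ge-\delta$. The limit has locally bounded Laplacian and is a weak solution of the complex Monge–Ampère equation on $X$ given by
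$$\rho\det G=e^{T+c_0}.$$
Such a solution is $C^{2,\alpha}$ by [Wa], hence smooth. The explicit charts, the bounds on $G$, Lemmas 3.6 and 3.7, and (3.8) pass to the limit. Only (4) remains.

**The asymptotic slope.** The maps $\ell\mapsto t^\circ(R\ell)/R$ are uniformly Lipschitz. Any subsequential limit as $R\to\infty$ is the gradient of a convex function $U$, with $\nabla U(0)=0$. Since $\sum t_j^\circ=O(\log(2+|\ell|))$, we have $U_v=0$. So $U$ is a $C^{1,1}$ function on $v^\perp$, with $D^2U\ge1-\delta$.

Take balls $B'\Subset B\subset v^\perp$ and a large $K$. For large $R$ in the subsequence, the image under $\nabla u$ of
$$\{\ell^\perp\in RB,\ R<\lambda<KR\}$$
contains $\{t^\perp\in R\nabla U(B'),\ T_-<T<T_+\}$. Here $T_-$ is the maximum of $T$ on the face $\lambda=R$, and $T_+$ is its minimum on the face $\lambda=KR$. Indeed, the second set is connected, meets the image, and misses its boundary.

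Lemma 3.6 and (3.8) give
$$e^{T_+}\ge(1-o(1))\frac r{k+1}(KR)^{k+1},\qquad e^{T_-}\le CR^{k+1}.$$
Now integrate $e^{T+c_0}dt=\rho\,d\ell$, using $dt=r^{-1/2}dt^\perp dT$ and $d\ell=r^{1/2}d\ell^\perp d\lambda$. Letting $R\to\infty$,
$$e^{c_0}|\nabla U(B')|\,(K^{k+1}-C)\le|B|\,(K^{k+1}+CK^k).$$
Letting $K\to\infty$ gives $\det D^2U\le e^\delta$ almost everywhere. The eigenvalues of $D^2U$ thus lie in $[1-\delta,\ e^\delta(1-\delta)^{2-r}]$. For small $\delta$, every limit therefore satisfies $|\nabla U-\ell^\perp|\le|\ell|/(8r)$. This proves (4), and with it Proposition 3.3. ∎

## 4. Comparison of the Frobenius manifolds

We first compare the algebras, and then the splittings and traces.

### 4.1. The dGBV algebras

Let $\mathcal P_w$ be the sheaf on $M$ of holomorphic polyvector fields of weight $w$ on $X$. It is locally free of finite rank and vanishes for $w<-r$. The operator $\delta_W$ is $\mathcal O_M$-linear and raises weight by one, while $\partial$ preserves weight. Put
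$$\mathcal B=\bigoplus_{w<0}\mathcal P_w\ \oplus\ \ker(\delta_W|\mathcal P_0),\qquad \mathscr B=\mathcal A^{0,\bullet}(M,\mathcal B).$$
Let $\operatorname{res}$ restrict a polyvector field to $V\subset X$ and apply $d\pi$.

**Proposition 4.1.** *The maps $PV(X)\hookleftarrow\mathscr B\xrightarrow{\operatorname{res}}PV(V)$ are quasi-isomorphisms of dGBV algebras.*

*Proof.* In the coordinates (2.1),
$$\bigoplus_w\mathcal P_w=\big(\mathcal O_M\otimes\wedge[\partial_y]\otimes\wedge[\partial_p]\big)\otimes\big(\mathbb C[p]\otimes\wedge[\partial_s]\big),\qquad \delta_W\partial_{p_j}=s_j,\quad\delta_W\partial_{s_j}=p_j .$$
The first factor is a Koszul resolution of $\wedge T_V$ in weights $\le0$. The second is $\mathbb C$ plus a contractible complex. Away from $V$ the whole complex is locally contractible over $\mathcal O_M$. So $\mathcal B$ is a complex of vector bundles resolving $\wedge T_V$. By Dolbeault's theorem, $\operatorname{res}$ is a quasi-isomorphism.

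The same Koszul computation applies to all holomorphic polyvector fields on $\pi^{-1}(U)$, which is Stein for a small polydisc $U$. So the inclusion of $\mathscr B$ comes from a quasi-isomorphism of bounded complexes of fine sheaves on $M$. It is therefore a quasi-isomorphism.

The space $\mathscr B$ is closed under products because $\delta_W$ is a derivation. It is closed under $\partial$ because $\partial$ anticommutes with $\delta_W$. The map $\operatorname{res}$ is multiplicative, and it kills negative weights and the image of $\delta_W$. Locally, an element of weight zero is $b_0+\delta_Wb_1$, where $b_0$ involves no $p$, $\partial_p$ or $\partial_s$. On $b_0$ the operator $\partial$ is the divergence in $y$. Hence $\operatorname{res}$ commutes with $\partial$. ∎

By the $\hbar$-adic filtration, these maps and those of Theorem 2.2(1) are also quasi-isomorphisms for $Q$ on power series in $\hbar$.

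### 4.2. Integration along the fibres

Put $Y=\pi^{-1}(V)$. Call an admissible metric *tempered* if
$$\omega\ge c\,\pi^*\omega_M,\qquad |\nabla W|\ge|p|^c\ \text{ at infinity},\qquad \operatorname{vol}(Y\cap\{|p|\le R\})=O(R^C).$$
The metrics of Section 3.2 are tempered by scaling. So are those of Section 3.3. Indeed, (3.2) bounds the volume of $Y\cap\{|\ell|\le R\}$ by a polynomial in $R$, and (3.5) bounds $|\ell|$ by a power of $|p|$. The rest of the proof works for any tempered metric.

By Sobolev embedding, the forms in $PV_{W,\infty}$ and their derivatives decay faster than any power of $|p|$. So restriction to $Y$, followed by integration along $Y\to V$, defines a map $I$ to currents on $V$. Since $W|_Y=0$, Stokes' theorem gives
$$I\bar\partial_W=\bar\partial I,\qquad I\partial_W=I\partial=\partial I,\qquad I(\overline W\alpha)=0. \tag{4.1}$$

**Lemma 4.2.** *On $Q$-cohomology, $I$ is $\pm(2\pi i)^r$ times the isomorphism of Proposition 4.1.*

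*Proof.* We use the cutoff homotopy of [LLS]. Choose a smooth $(1,0)$ vector field $\eta$ of weight $-1$ on $X\setminus V$ with $\eta(W)=1$. Choose a rotation-invariant function $\chi$ of compact support, equal to $1$ near $V$. Then
$$[Q,\iota_\eta]=1+D,\qquad D=[\bar\partial,\iota_\eta]+\hbar[\partial,\iota_\eta].$$
Let $b\in\mathscr B[[\hbar]]$ be $Q$-closed and put $\beta=b\lrcorner\Omega$. It is cohomologous to the compactly supported series
$$\beta-Q\big((1-\chi)\iota_\eta(1+D)^{-1}\beta\big)=\chi\beta+(\bar\partial\chi+\hbar\partial\chi)\wedge\iota_\eta\sum_{j\ge0}(-D)^j\beta .$$

The map $I$ sees only terms of weight zero containing all $r$ differentials $d\bar p_i$. The form $\beta$ contains none of them. The $j$-th summand contains at most $j+1$, and it has weight $r+w-j-1$ on the part of $b$ of weight $w\le0$. So only $w=0$, $j=r-1$ contributes, through
$$\pm\big(b\,\bar\partial\chi\,\eta\,(\bar\partial\eta)^{r-1}\big)\lrcorner\Omega .$$

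A monomial in the bracket survives only if it contains every $\partial_{s_i}$ and no $\partial_{p_i}$. On $Y$, modulo the $\partial_{p_i}$, we have $b=\operatorname{res}b$. So the result is $(\operatorname{res}b)\lrcorner\Omega_V$ multiplied by
$$\pm(r-1)!\int_{\mathbb C^r}\bar\partial\chi\wedge\sum_i(-1)^{i-1}\eta_i\bigwedge_{l\ne i}\bar\partial\eta_l\wedge dp,\qquad \eta_i=\eta(s_i).$$
Since $\sum p_i\eta_i=1$ on $Y\setminus V$, the Cauchy–Fantappiè formula gives the value $\pm(2\pi i)^r$. ∎

### 4.3. Proof of Theorem 1.3

The first assertion is Proposition 4.1. Let $\alpha$ be harmonic. We claim that its lift under the harmonic splitting is $e^{\hbar\overline W}\alpha$, a series familiar from $tt^*$ geometry [CV]. Its coefficients lie in $PV_{W,\infty}$ by temperedness and strong ellipticity. By Theorem 2.2(2),
$$Q(e^{\hbar\overline W}\alpha)=e^{\hbar\overline W}(\bar\partial_W+\hbar\partial_W)\alpha=0 .$$

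The Euler field $\xi$ satisfies $[\bar\partial_W,\iota_\xi]=W$. So for harmonic $\alpha'$ and $j\ge1$, the form $W^j\alpha'$ is exact, and $\langle\overline W{}^j\alpha,\alpha'\rangle=\langle\alpha,W^j\alpha'\rangle=0$. Moreover $\bar\partial_W^*$ commutes with $\overline W$, so it kills $\overline W{}^j\alpha$. Hence $\overline W{}^j\alpha\in\operatorname{im}\bar\partial_W^*$, proving the claim.

By (4.1), $I(e^{\hbar\overline W}\alpha)=I\alpha$. This current is independent of $\hbar$ and is killed by both $\partial$ and $\bar\partial$. By the $\partial\bar\partial$-lemma it differs from a harmonic form by a $\partial\bar\partial$-exact current, which is $Q$-exact. So by Lemma 4.2, the isomorphism of Proposition 4.1 identifies the two splittings.

Transport this splitting to $\mathscr B$ and solve (2.2) there. The solution maps to solutions in both $PV(X)$ and $PV(V)$. Hence the flat coordinates, units and products agree.

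It remains to compare the traces. Define the *charge* of a polyvector field as its weight plus its polyvector degree. It is preserved by $\bar\partial_W$, and $\operatorname{res}$ carries it to the polyvector degree on $V$. The trace on $X$ vanishes except in cohomological degree $0$ and charge $N-2r=\dim V$. So it factors through $H^{\dim V}(V,\wedge^{\dim V}T_V)$. By nondegeneracy, on each component of $V$ it is a nonzero multiple of the trace of that component. Rescaling $\Omega_V$ on each component makes the traces equal. ∎

## 5. Appendix: proof of Lemma 3.4

### 5.1. A smooth minimum

The function $q\mapsto\sum_je^{q-\ell_j/q}$ increases from $0$ to $\infty$ on $(0,\infty)$. Let $q(\ell)$ be the point where it equals $1$, and put
$$m=q^2,\qquad x_j=(\ell_j-m)/q\ge0,\qquad S=\sum x_je^{-x_j}.$$
Then $\sum e^{-x_j}=1$, so $0\le\lambda-m\le q\log r$. Differentiation gives
$$\partial_jm=\frac{e^{-x_j}}{1+S/(2q)},\qquad \partial_lx_j=\frac{\delta_{jl}-\partial_lm}q-\frac{x_j\partial_lm}{2q^2},\qquad \partial_vx_j=\frac{m_v(S-x_j)}{2q^2}.$$

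Let $\mathcal R$ be the algebra generated by $1/q$, $(1+S/(2q))^{-1}$ and all $x_j^ie^{-x_j}$. Its elements are bounded on $\{\lambda\ge1\}$, and
$$\partial_j\mathcal R\subset q^{-1}\mathcal R,\qquad \partial_v\mathcal R\subset q^{-2}\mathcal R,\qquad \partial_jm\in\mathcal R,\qquad m_v-1\in q^{-1}\mathcal R. \tag{5.1}$$
This proves (1), and also gives $\nabla m_v=O(\lambda^{-1})$.

By symmetry assume from now on that $\ell_1=\lambda$. The function $B=m\log m-m$ has $D^2B=\log m\,D^2m+dm^2/m$. Therefore
$$D^2B(\xi)=\xi_1^2/\lambda+o(1)\big(\xi_1^2/\lambda+|\xi^\perp|^2\big)\qquad(\lambda\to\infty). \tag{5.2}$$

### 5.2. The model metric

For large $R$ define
$$u_0=\tfrac12|\ell^\perp|^2+B(\ell+Rv)+\sum_an_a(\tau_a\log\tau_a-\tau_a)+\sum_jf(\ell_j),$$
where $f'(x)=\log\frac x{x+R}+\frac1r\log\frac r{k+1}$. By Cauchy–Schwarz, $d\tau_a^2/\tau_a\le\sum d\ell_j^2/\ell_j$. With (5.2), this gives both Hessian bounds in (2). Also
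$$e^{(u_0)_v}=(1+o(1))\,\frac{r\lambda\rho}{k+1}\prod_{j\ge2}\Big(1+\frac R{\ell_j}\Big)^{-1}\qquad(\lambda+R\to\infty). \tag{5.3}$$
This gives the asymptotics of $(u_0)_v$. It also shows that $e^F=e^{(u_0)_v}\det D^2u_0/\rho\asymp1$.

We next prove $F\le\delta$. As $R\to\infty$, uniformly on the orthant,
$$D^2u_0(v)\le(1+o(1))\frac{k+1}\lambda\prod_{j\ge2}\Big(1+\frac R{2(\ell_j+R)}\Big),$$
$$\det\big(D^2u_0|_{\xi_1=0}\big)\le\frac{1+o(1)}r\prod_{j\ge2}\Big(1+\frac C{\ell_j}\Big),$$
where $C$ depends only on $k$ and $r$. The second bound holds because $|\xi^\perp|^2$ has determinant $1/r$ on $\{\xi_1=0\}$. The product of the two left sides is at least $\det D^2u_0$. For $R\ge3C$, the two factors indexed by $j$ have product at most $1+R/\ell_j$. So (5.3) gives $F\le o(1)$. Fix $R$ with $F\le\delta$.

The function $u_0$ is superlinear and continuous on the closed orthant, and its gradient blows up at the boundary. So $\nabla u_0$ is a diffeomorphism onto $\mathbb R^r$, and (3.2) defines $\omega_0$ where all $p_j\ne0$. Since $\ell\cdot t\ge u_0(\ell)-u_0(0)$, the function $\ell$ is bounded where $|p|$ is bounded. The converse is clear from the formula for $u_0$.

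It remains to construct regular charts. For any fixed vector $\ell^\flat$,
$$\omega_0=\sum_a\tau_a(\ell^\flat)\omega_a+i\partial\bar\partial\big((\ell-\ell^\flat)\cdot\nabla u_0-u_0\big). \tag{5.4}$$

Suppose $\lambda^*\ge1$. By (5.1), the derivatives of $u_0$ of order at least two in the basis $\sqrt{\lambda^*}\,v,e_2,\dots,e_r$ are uniformly bounded on the ellipsoid used in (3.4). Its Hessian in this basis is uniformly positive. So (5.4), with $\ell^\flat=\ell^*$, shows that the chart (3.4) is regular.

Suppose $\lambda^*\le1$, and let $J=\{j:\ell_j^*\le2\}$. On the part of the closed orthant where all $|\ell_j-\ell_j^*|\le1$, the function $u_0-\sum_{j\in J}\ell_j\log\ell_j$ has uniformly bounded derivatives of order at least two. Let $t^\flat$ be its gradient at $\ell^*$. The map $\ell\mapsto(e^{t_j-t_j^\flat})_j$ then has bounded derivatives and Jacobian $\asymp1$, up to the boundary. By the inverse function theorem, $\ell$ is smooth with uniformly bounded derivatives in the coordinates
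$$\big(\sqrt{\tau_a^*}\,z_a,\ e^{-t_j^\flat/2}w_j\big)$$
on a ball of fixed radius. Apply (5.4), with $\ell^\flat$ obtained from $\ell^*$ by setting its $J$-entries to zero. It shows that $\omega_0$ extends smoothly over this ball, with bounded derivatives. Its determinant there is $\asymp1$, because $F$ is bounded and $\exp\sum t_j^\flat\asymp\rho^*$ by (5.3). Hence $\omega_0$ extends to a Kähler metric on $X$ with regular uniform charts. ∎
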